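\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bW}{\overline{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the convergence rate for extended\\ mean field games with volatility control}
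\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence theorem of Bayraktar and Horikawa for games with interaction through controls and with controlled idiosyncratic and common volatilities. The mean field equilibrium is the zero of a monotone operator and a Nash equilibrium is an approximate zero, so that one inequality yields existence, uniqueness and the rate $1/N$. Neither the $N$-player adjoint system nor the method of continuation is needed. Under the original hypotheses we prove well-posedness, the rate for the states, and the rate for the part of the controls that enters the dynamics. For the remaining part of the controls the original statement is false, as we show by an example. We prove it when the minimizer of the Hamiltonian is as regular in the measure as the other coefficients.
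\end{abstract}

\tableofcontents

\section{Introduction}

Consider a symmetric game in which player $i\in\{1,\dots,N\}$ chooses an open-loop control $\alpha^i$, has the state
\[
dX^i_t=b_t(X^i_t,\alpha^i_t,\xi^N_t)\,dt+\sigma_t(X^i_t,\alpha^i_t,\xi^N_t)\,dW^i_t+\sigma^0_t(X^i_t,\alpha^i_t,\xi^N_t)\,dW^0_t,
\]
and pays
\[
\E\Big[\int_0^Tf_t(X^i_t,\alpha^i_t,\xi^N_t)\,dt+g(X^i_T,\mu^N_T)\Big].
\]
Here $\xi^N_t$ is the empirical measure of the pairs $(X^j_t,\alpha^j_t)$ and $\mu^N_t$ is its first marginal. In the associated extended mean field game (MFG), $\xi^N_t$ is replaced by the law of one player's state and control given the common noise $W^0$.

The main theorem of Bayraktar and Horikawa \cite{BH} asserts that, under monotonicity and smoothness conditions, there is a unique mean field equilibrium (MFE), and that Nash equilibria (NE) $(X^{N,i},\alpha^{N,i})_{i\le N}$ satisfy
\begin{align}
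\frac1N\sum_{i=1}^N\E\sup_{t\le T}|X^{N,i}_t-X^i_t|^2&\le\frac CN,\label{eq:states}\\
\frac1N\sum_{i=1}^N\E\int_0^T|\alpha^{N,i}_t-\alpha^i_t|^2\,dt&\le\frac CN,\label{eq:controls}
\end{align}
where $(X^i,\alpha^i)$ now denote conditionally independent copies of the MFE. Their proof applies the maximum principle to each player, which produces $N^2$ adjoint processes. It bounds the diagonal ones, the off-diagonal ones and an interaction term in turn, and then compares two forward-backward stochastic differential equations (FBSDEs). Existence comes from a separate continuation argument.

Our proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item We write the mean field FBSDE as $M(w)=0$, where $M$ is a monotone operator on a Hilbert space and $\|w-w'\|\le C\|M(w)-M(w')\|$. The resolvent of $M$ is then a strict contraction, so $M$ has a unique zero. The same inequality holds with empirical measures in place of conditional laws.
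\item An NE is a zero of the empirical version of $M$ up to an error of order $N^{-1/2}$. Indeed, one deviating player moves $\xi^N$ by only this amount, so $\xi^N$ can be frozen. No derivative with respect to another player's state is ever taken.
\item The copies of the MFE are also a zero up to an error of order $N^{-1/2}$, by a sampling estimate. The inequality in (i) concludes.
\end{enumerate}

We prove well-posedness and \eqref{eq:states} under a subset of the hypotheses of \cite{BH}. We do not prove \eqref{eq:controls} in the generality stated there, because it is false in that generality (Proposition~\ref{prop:example}). The last step of the proof in \cite{BH} omits the dependence of the Hamiltonian's minimizer $\Lambda$ on the law of the state, and the smoothness hypothesis does not cover $\Lambda$. With no added hypothesis, we prove \eqref{eq:controls} for the part of the control that enters the dynamics. We prove it in full if the control acts nondegenerately on the dynamics, or if $\Lambda$ is added to the list of smooth coefficients. We also give a necessary and sufficient condition for it.

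Step (iii) is quoted from the literature in \cite{BH}, in a form that needs more than second moments (Remark~\ref{rem:sampling}). We therefore prove it here, together with the required moment bound.

\subsection{Literature review}

MFGs go back to Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC}. Limits of open-loop equilibria were identified by compactness in \cite{Fischer,Lacker}, where the small effect of a single deviation on the empirical measure is already central. Step (ii) is a quantitative, first-order form of that idea. Rates were obtained from the master equation in \cite{CDLL}, and by coupling FBSDEs by Lauri\`ere and Tangpi \cite{LT}, whose coupling we use.

The closest predecessor of \cite{BH} is the work of Jackson and Tangpi \cite{JT} on games with controlled volatility and interaction through the states. They derive stability from the duality computation of Hu and Peng \cite{HP} and Peng and Wu \cite{PW}, and they pass to $N$ particles by testing monotonicity on discrete random variables. Both ideas are contained in our Lemma~\ref{lem:M}. Their estimate for the controls is stated under additional regularity. Jackson and M\'esz\'aros \cite{JM} treat non-separable interaction through controls with constant volatility.

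Monotone FBSDEs are studied on spaces of random variables in \cite{ARY,BHTY}. Meynard \cite{Meynard} recasts monotone mean field FBSDEs as variational inequalities on a Hilbert space of processes, for numerical purposes. The resolvent argument is that of Minty \cite{Minty} and Rockafellar \cite{Rock}, the duality description of adjoint processes goes back to Bismut \cite{Bismut}, and our verification step uses Arrow's condition \cite{AK}. In the appendix we use the martingale decomposition of Jourdain and Tse \cite{JoT}. We also alter the noise on a short time interval, in the spirit of Geiss and Ylinen \cite{GY}.

\subsection{Structure of this paper}

Section~\ref{sec:setting} contains the hypotheses and the main theorem. Section~\ref{sec:char} carries out steps (i) and (ii), and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:example} gives the counterexample. Appendix~\ref{app} proves the sampling estimate.

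\section{Setting and main results}\label{sec:setting}

\subsection{Notation}

Matrices carry the Frobenius inner product. We write $\cP(\R^k)$ for the Wasserstein space, $\cW$ for its metric, $M_2(m)=(\int|v|^2\,m(dv))^{1/2}$, and $L^N(v^1,\dots,v^N)=\frac1N\sum_i\delta_{v^i}$. Derivatives in a measure are $L$-derivatives \cite[Vol.~I, Chapter~5]{CD}. When $\xi$ or $m$ is a measure on a product space, $\mu$ denotes its first marginal.

The space of square-integrable progressive processes is $\HH$, with inner product $\ip uv=\E\int u_t\cdot v_t\,dt$ and norm $\|\cdot\|$. For random variables, $\|\cdot\|$ is the $L^2$ norm. Constants $C$ depend only on $T$, the dimensions, $M_2(\mu_0)$ and the constants in the assumptions.

We group drift and volatilities together. Put $V=\R^n\times\R^{n\times2d}$ and $c=(b,(\sigma,\sigma^0))\in V$. Adjoint variables are $p=(y,z)\in V$, and $\theta=(x,p)$.

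\subsection{Probabilistic setup}

Fix $T>0$ and $\mu_0\in\cP(\R^n)$, and let $\mathcal C=C([0,T];\R^d)$. On $\Omega^N=\mathcal C\times(\R^n\times\mathcal C)^N$, let the coordinates $W^0,X^1_0,W^1,\dots,X^N_0,W^N$ be independent, with $X^i_0\sim\mu_0$ and with each $W^i$ a Brownian motion. Let $\mathbb F^N$ be the augmented filtration that they generate, and $\mathbb F^0$ that of $W^0$. For $N=1$ we write $(\Omega,\mathbb F,\PP)$, $X_0$ and $W$.

Let $\E^1$ denote integration over all coordinates except $W^0$, and let $\cL^1(U)$ be the corresponding law of $U$, that is, its conditional law given $W^0$. If $U$ is $\cF_t$-measurable, then $\cL^1(U)$ is $\cF^0_t$-measurable. For progressive $U$ we take an $\mathbb F^0$-progressive version of $\cL^1(U_t)$; see \cite[Vol.~II, Section~2.1]{CD}.

The \emph{copies} of a process $U$ on $\Omega$ are the processes $U^i=U(W^0,X^i_0,W^i)$ on $\Omega^N$. Given $W^0$, the $U^i_t$ are i.i.d.\ with law $\cL^1(U_t)$. These are the copies used in \cite{BH}. The $i$-th copy of $\int U\,d(W,W^0)$ is $\int U^i\,d(W^i,W^0)$: this is clear for simple integrands and extends by It\^o's isometry.

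\subsection{The $N$-player game}

Each player chooses an $\R^\ell$-valued control in $\HH(\mathbb F^N)$. The states start at $X^i_0$. Their dynamics and the costs $J(\alpha^i;\alpha^{-i})$ are those displayed in the introduction.

\begin{definition}
A profile $(\alpha^1,\dots,\alpha^N)$ is an NE if $J(\alpha^i;\alpha^{-i})\le J(\beta;\alpha^{-i})$ for every $i$ and every control $\beta$.
\end{definition}

All the bounds assumed below are uniform in $t$.

\begin{assump}\label{as:data}
The functions $c_t(x,a,\xi)$, $f_t(x,a,\xi)$ and $g(x,\mu)$ are Borel, and continuously differentiable in all variables other than $t$. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item $c$, $\partial_xf$, $\partial_\mu f$ and $\partial_xg$ are Lipschitz in all variables other than $t$, where $\partial_\mu f$ is the $\R^n$-component of $\partial_\xi f$;
\item $c$, $\partial_xf$, $\partial_\xi f$, $\partial_xg$ and $\partial_\mu g$ have linear growth, and $f$ and $g$ have quadratic growth, the size of a measure being $M_2$;
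\item each of $c$ and $f$ is the sum of a function of $(t,x,a,\mu)$ and a function of $(t,x,\xi)$.
\end{enumerate}
\end{assump}

The Hamiltonian is $H_t(\theta,a,\xi)=f_t(x,a,\xi)+c_t(x,a,\xi)\cdot p$.

\begin{assump}\label{as:H}
The function $\partial_xH$ is Lipschitz in $(\theta,a,\xi)$, $g$ is convex in $x$, and for some $\gamma>0$,
\[
H_t(\theta,a',\xi)-H_t(\theta,a,\xi)\ge\partial_aH_t(\theta,a,\xi)\cdot(a'-a)+\gamma|a'-a|^2 .
\]
\end{assump}

These conditions hold for all $p\in V$, and this forces the dynamics to be affine in $(x,a)$.

\begin{lemma}\label{lem:Lambda}
Let Assumptions~\ref{as:data} and~\ref{as:H} hold. Then
\begin{equation}\label{eq:affine}
c_t(x,a,\xi)=A_tx+D_ta+k_t(\xi)
\end{equation}
with uniformly bounded linear maps $A_t,D_t$, and $\partial_af$ has linear growth. The function $H_t(\theta,\cdot,\xi)$ has a unique minimizer $\Lambda_t(\theta,\mu)$. It is Lipschitz, has linear growth, and satisfies
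\begin{equation}\label{eq:foc}
2\gamma|a-\Lambda_t(\theta,\mu)|\le|\partial_aH_t(\theta,a,\xi)|\qquad\text{for all }a.
\end{equation}
\end{lemma}

\begin{proof}
The function $\partial_xH=\partial_xf+(\partial_xc)^\top p$ is Lipschitz in $(x,a,\xi)$ uniformly in $p$. Letting $|p|\to\infty$, we see that $\partial_xc$ depends only on $t$. Likewise $c\cdot p+f/r$ is convex in $a$ for all $p$ and all $r>0$, so $c$ is affine in $a$. Its slope does not depend on $\xi$, because $c$ is Lipschitz in $\xi$ uniformly in $a$. This proves \eqref{eq:affine}.

Thus $\partial_aH=\partial_af+D_t^\top p$, which depends on $\xi$ only through $\mu$ by Assumption~\ref{as:data}(iii). Strong convexity gives a unique (hence Borel) minimizer and \eqref{eq:foc}. Since $f$ is convex in $a$ and has quadratic growth, $\partial_af$ has linear growth. So has $\Lambda$, by \eqref{eq:foc} with $a=0$. The derivatives in $x$ and $\mu$ of $f_t(x,a',\mu\otimes\delta_0)-f_t(x,a,\mu\otimes\delta_0)$ are bounded by $C|a'-a|$, so $\partial_af$ is Lipschitz in $(x,\mu)$. Now \eqref{eq:foc} with $a=\Lambda_t(\theta',\mu')$ shows that $\Lambda$ is Lipschitz.
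\end{proof}

We will twice use the \emph{envelope formula}. Suppose that $K(a,v)$, with $v$ in a Hilbert space, has a Lipschitz gradient $\partial_vK$ and a Lipschitz minimizer $a(v)$. Then $\min_aK(a,v)$ has gradient $\partial_vK(a(v),v)$. Indeed, its increment from $v$ to $v'$ lies between the increments of $K(a(v'),\cdot)$ and $K(a(v),\cdot)$.

\subsection{The mean field game}

Let $\xi$ be an $\mathbb F^0$-progressive flow in $\cP(\R^n\times\R^\ell)$ with $\E\int_0^TM_2^2(\xi_t)\,dt<\infty$. For $\alpha\in\HH(\mathbb F)$, let $X$ start at $X_0$ and solve the state equation with $(\xi,W)$ in place of $(\xi^N,W^i)$. Set
\[
J^\xi(\alpha)=\E\Big[\int_0^Tf_t(X_t,\alpha_t,\xi_t)\,dt+g(X_T,\mu_T)\Big].
\]

\begin{definition}
The pair $(\alpha,\xi)$ is an MFE if $\alpha$ minimizes $J^\xi$ and $\xi_t=\cL^1(X_t,\alpha_t)$ a.s.\ for each $t$. Since a control can be changed on a null set of times, we identify two MFE whose controls and flows agree $dt\otimes\PP$-a.e.
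\end{definition}

\subsection{Main convergence result}

For $m\in\cP(\R^n\times V)$, let $\Pi_t(m)$ be the image of $m$ under $\theta\mapsto(x,\Lambda_t(\theta,\mu))$. Define
\begin{gather*}
\Gamma_t(\theta,m)=c_t\big(x,\Lambda_t(\theta,\mu),\Pi_t(m)\big),\qquad
F_t(\theta,m)=\partial_xH_t\big(\theta,\Lambda_t(\theta,\mu),\Pi_t(m)\big),\\
G(x,\mu)=\partial_xg(x,\mu).
\end{gather*}
Pushing a coupling forward shows that $\Pi_t$ is Lipschitz. Hence $\Gamma$, $F$ and $G$ are Lipschitz, and they are bounded at $(0,\delta_0)$, uniformly in $t$.

\begin{assump}\label{as:mono}
There are $C_H,C_G>0$ such that, for all $t$ and all square-integrable $\Theta=(X,P)$ and $\Theta'=(X',P')$,
\[
\E[\Delta X\cdot\Delta F_t-\Delta P\cdot\Delta\Gamma_t]\ge C_H\E|\Delta X|^2,\qquad
\E[\Delta X\cdot\Delta G]\ge C_G\E|\Delta X|^2 .
\]
Here $\Delta X=X-X'$, $\Delta F_t=F_t(\Theta,\mathrm{Law}(\Theta))-F_t(\Theta',\mathrm{Law}(\Theta'))$, and so on.
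\end{assump}

Call a Borel function $\Phi_t(\theta,m)$ \emph{regular, with constant $K$,} if it is $L$-differentiable in $m$ and, for all values of the arguments,
\[
|\partial_m\Phi_t(\theta,m)(v)|\le K,\qquad
|\partial_m\Phi_t(\theta,m)(v)-\partial_m\Phi_t(\theta,m')(v)|\le K\,\cW(m,m').
\]

\begin{assump}\label{as:reg}
The functions $\Gamma$, $F$ and $G$ are regular.
\end{assump}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:data}, \ref{as:H}, \ref{as:mono} and~\ref{as:reg} hold. Then the MFG has a unique MFE. Let $(X^i,\alpha^i)$ be the copies of its state and control. There are $C$ and $N_0$ such that, for $N\ge N_0$, every NE $(\alpha^{N,i})_{i\le N}$, with states $X^{N,i}$, has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The state estimate \eqref{eq:states} holds.
\item With $D_t$ as in \eqref{eq:affine}, $\displaystyle\frac1N\sum_{i=1}^N\E\int_0^T|D_t(\alpha^{N,i}_t-\alpha^i_t)|^2\,dt\le\frac CN$.
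\item The control estimate \eqref{eq:controls} holds if $\Lambda$ is regular, or if $\inf_t\inf_{|a|=1}|D_ta|>0$.
\end{enumerate}
Along any given sequence of NE, these estimates therefore hold for all $N$, with a constant independent of $N$.
\end{theorem}

\begin{remark}\label{rem:hyp}
Each of our four assumptions is part of the hypotheses of \cite{BH}. That paper also assumes that $\partial_\xi c$ is bounded, that $\partial_\mu g$ and $\partial_\mu H$ are Lipschitz, that $H$ is convex in $x$, and that $\Gamma,F,G$ have bounded Lipschitz second $L$-derivatives. We do not use these conditions. They do not allow the proviso in (c) to be dropped, by Proposition~\ref{prop:example}. The proviso holds whenever $\Lambda$ does not depend on $\mu$, as in the linear-quadratic example of \cite{BH}.
\end{remark}

\begin{remark}
The proof in \cite{BH} also requires $N$ to be large, and for small $N$ the constant has to depend on the chosen NE. For instance, let $c=0$, $g=\frac12|x|^2$ and $f=\frac12(|x|^2+|a|^2-|\int a'\,\xi(dx',da')|^2)$. All the hypotheses hold, and for $N=1$ every control is an NE.
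\end{remark}

\section{Characterization of equilibria via a monotone operator}\label{sec:char}

Assumptions~\ref{as:data}, \ref{as:H} and~\ref{as:mono} are in force in this section.

\subsection{The operator}

We treat the two games together. By a \emph{population} we mean one of the following filtered spaces over an interval $[s,T]$, each with a Brownian motion $\bW$ and a conditional law $\cL$.
\begin{itemize}
\item The \emph{mean field population} is $(\Omega,\mathbb F,\PP)$, with $\bW=(W,W^0)$ and $\cL=\cL^1$. Only in the appendix do we take $s>0$ and condition $\PP$ on an event in $\cF^0_s$.
\item The \emph{$N$-player population} is $\Omega^N\times\{1,\dots,N\}$, with $s=0$. The index $i$ is uniform, independent of the coordinates of $\Omega^N$, and known at time $0$. We set $\bW=(W^i,W^0)$, and $\cL$ is the conditional law given $\cF^N_T$. Thus a process is an $N$-tuple $U=(U^i)$, $\|U\|^2=\frac1N\sum_i\|U^i\|^2$, and $\cL(U_t)=L^N(U^1_t,\dots,U^N_t)$.
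\end{itemize}
In both cases $\E\,\cW^2(\cL(U),\cL(U'))\le\E|U-U'|^2$. Assumption~\ref{as:mono} holds with $\cL$ in place of $\mathrm{Law}$, as one sees by applying it to the conditional law of $(\Theta,\Theta')$. No constant below depends on the population.

For $u=(u_1,u_2)\in\HH(V)$ let $(Iu)_t=\int_s^tu_1\,dr+\int_s^tu_2\,d\bW$. By Doob's inequality,
\begin{equation}\label{eq:doob}
\E\sup_t|(Iu)_t|^2\le C\|u\|^2 .
\end{equation}
So, for $\phi\in\HH(\R^n)$ and $\eta\in L^2$, we may define $I^*(\phi,\eta)\in\HH(V)$ by
\[
\ip{I^*(\phi,\eta)}u=\ip\phi{Iu}+\E[\eta\cdot(Iu)_T]\qquad\text{for all }u.
\]
By It\^o's product rule, for square-integrable adapted $(Y,Z)$,
\begin{equation}\label{eq:bsde}
Y_t=\eta+\int_t^T\phi\,dr-\int_t^TZ\,d\bW\ \text{ for all }t\quad\Longrightarrow\quad I^*(\phi,\eta)=(Y,Z).
\end{equation}
Let $\|u\|_\lambda^2=\E\int_s^Te^{\lambda t}|u_t|^2\,dt$. From $\E|(Iu)_t|^2\le C\int_s^t\E|u_r|^2\,dr$ we get $\|Iu\|_{-\lambda}\le C\lambda^{-1/2}\|u\|_{-\lambda}$ for $\lambda>0$. By duality,
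\begin{equation}\label{eq:weight}
\|I^*(\phi,\eta)\|_\lambda\le C\lambda^{-1/2}\|\phi\|_\lambda+C_\lambda\|\eta\|.
\end{equation}

Take an initial value $X_s\in L^2(\cF_s)$ and $w=(u,P)\in\HH(V)\times\HH(V)$. Put $X=X_s+Iu$ and $\Theta=(X,P)$. Evaluate $\Gamma$ and $F$ at $(\Theta_t,\cL(\Theta_t))$, and $G$ at $(X_T,\cL(X_T))$. We define
\[
M(w)=\big(I^*(F,G)-P,\ u-\Gamma\big),\qquad Y^*_s=\E\Big[G+\int_s^TF\,dt\,\Big|\,\cF_s\Big].
\]

\begin{lemma}\label{lem:M}
For any two pairs $(X_s,w)$ and $(X_s',w')$ in the same population,
\begin{equation}\label{eq:stab}
\|\Delta w\|^2+\|\Delta Y^*_s\|^2\le C_1\|\Delta M\|^2+C_2\,\E[\Delta X_s\cdot\Delta Y^*_s],
\end{equation}
where $C_1,C_2>0$ are constants. For each initial value, $M$ has exactly one zero.
\end{lemma}

\begin{proof}
In $\ip{\Delta M}{\Delta w}$ the two terms $\ip{\Delta P}{\Delta u}$ cancel. By the definition of $I^*$ and Assumption~\ref{as:mono},
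\begin{equation}\label{eq:mono}
\begin{split}
\ip{\Delta M}{\Delta w}+\E[\Delta X_s\cdot\Delta Y^*_s]
&=\ip{\Delta F}{\Delta X}-\ip{\Delta\Gamma}{\Delta P}+\E[\Delta G\cdot\Delta X_T]\\
&\ge C_H\|\Delta X\|^2+C_G\|\Delta X_T\|^2 .
\end{split}
\end{equation}
Let $R=\|\Delta X\|+\|\Delta X_T\|+\|\Delta M\|$. The first component of $M$ and \eqref{eq:weight} give
\[
\|\Delta P\|_\lambda\le C\lambda^{-1/2}\|\Delta P\|_\lambda+C_\lambda R .
\]
Fixing a large $\lambda$, we get $\|\Delta P\|\le CR$. The second component of $M$ and the definition of $Y_s^*$ then give $\|\Delta u\|+\|\Delta Y^*_s\|\le CR$. Bound $R^2$ by \eqref{eq:mono} and apply Young's inequality to $\ip{\Delta M}{\Delta w}$. This proves \eqref{eq:stab}.

Now fix the initial value. Then $M$ is Lipschitz, $\ip{\Delta M}{\Delta w}\ge0$, and $\|\Delta w\|^2\le C_1\|\Delta M\|^2$. Let $0<\tau<1/\mathrm{Lip}(M)$. For each $v$, the equation $w+\tau M(w)=v$ has a unique solution $w=\mathcal R(v)$, by the contraction principle. Moreover
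\[
\|\Delta v\|^2\ge\|\Delta w\|^2+\tau^2\|\Delta M\|^2\ge(1+\tau^2/C_1)\|\Delta w\|^2 .
\]
So $\mathcal R$ is a strict contraction, and its fixed points are the zeros of $M$.
\end{proof}

From now on $s=0$, and the initial value is $X_0$ or $(X^i_0)_i$, according to the population. The definition of $J^\xi$ makes sense in either population, for a progressive flow $\xi$. In the $N$-player population it is the average of the costs $J^{\xi,i}$ that the players incur against the fixed flow $\xi$.

\begin{lemma}\label{lem:grad}
Let $\alpha$ be a control, $X$ its state and $\xi$ a flow with $\xi_t=\cL(X_t,\alpha_t)$. There is a unique $P\in\HH(V)$ such that
\[
P=I^*\big(\partial_xH(X,P,\alpha,\xi),\ \partial_xg(X_T,\mu_T)\big).
\]
Put $\Theta=(X,P)$, $w=(c(X,\alpha,\xi),P)$ and $\zeta=\partial_aH(\Theta,\alpha,\xi)$. Then $\frac d{d\varepsilon}J^\xi(\alpha+\varepsilon\beta)\big|_{\varepsilon=0}=\ip\zeta\beta$ for every control $\beta$, and
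\begin{equation}\label{eq:residual}
\|\alpha-\Lambda(\Theta,\cL(X))\|+\|M(w)\|\le C\|\zeta\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_xH=\partial_xf+A^\top P$, so by \eqref{eq:weight} the equation for $P$ is a contraction in $\|\cdot\|_\lambda$ for large $\lambda$. With $\xi$ fixed, the state for $\alpha+\varepsilon\beta$ is $X+\varepsilon\dot X$, where $\dot X=I(A\dot X+D\beta)$. By dominated convergence, the derivative of the cost is
\[
\ip{\partial_xf}{\dot X}+\E[\partial_xg\cdot\dot X_T]+\ip{\partial_af}\beta
=\ip P{A\dot X+D\beta}-\ip{A^\top P}{\dot X}+\ip{\partial_af}\beta=\ip\zeta\beta .
\]
Let $\alpha^\circ=\Lambda(\Theta,\cL(X))$. By \eqref{eq:foc}, $2\gamma|\alpha-\alpha^\circ|\le|\zeta|$. The processes $\Gamma$ and $F$ in $M(w)$ are $c$ and $\partial_xH$ evaluated with $(\alpha^\circ,\cL(X,\alpha^\circ))$ in place of $(\alpha,\xi)$. Hence $\|M(w)\|\le C\|\alpha-\alpha^\circ\|$.
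\end{proof}

\subsection{The mean field game}

\begin{proposition}\label{prop:mfe}
Let $w=(u,P)$ be the zero of $M$ in the mean field population, and $\Theta=(X,P)$. Then $\alpha_t=\Lambda_t(\Theta_t,\cL^1(X_t))$ and $\xi_t=\cL^1(X_t,\alpha_t)$ form the unique MFE.
\end{proposition}

\begin{proof}
At any MFE we have $\zeta=0$ in Lemma~\ref{lem:grad}. By \eqref{eq:residual}, the MFE is then given by the stated formulas. This proves uniqueness.

For existence, choose $P$ so that $P_t\in L^2$ for every $t$. Since $u=\Gamma=c(X,\alpha,\xi)$, the process $X$ is the state for $(\alpha,\xi)$, and only optimality needs proof. Fix $t,x,x',p,m$. Apply Assumption~\ref{as:mono} to variables that equal $(x,p)$ and $(x',p)$ on an event of probability $\varepsilon$, and that coincide and have conditional law $m$ on its complement. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
\[
(x-x')\cdot\big(F_t(x,p,m)-F_t(x',p,m)\big)\ge0 .
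\]
By the envelope formula, $F_t(\cdot,p,m)$ is the gradient of $x\mapsto\min_aH_t(x,p,a,\Pi_t(m))$, so this function is convex. Let $\beta$ be any control, $X'$ its state against $\xi$, and $u'=c(X',\beta,\xi)$. As $\xi_t=\Pi_t(\cL^1(\Theta_t))$, we obtain
\[
H(X',P,\beta,\xi)-H(X,P,\alpha,\xi)\ge F\cdot(X'-X).
\]
Since $f=H-c\cdot p$ and $g$ is convex in $x$,
\[
J^\xi(\beta)-J^\xi(\alpha)\ge\ip F{X'-X}+\E[G\cdot(X'_T-X_T)]-\ip P{u'-u}.
\]
The right side vanishes, because $X'-X=I(u'-u)$ and $P=I^*(F,G)$.
\end{proof}

By martingale representation and \eqref{eq:bsde}, we may write $P=(Y,Z)$ with $Y$ continuous. With $\Gamma=(B,\Sigma)$ and $m_t=\cL^1(\Theta_t)$, the zero of $M$ then solves the FBSDE
\begin{equation}\label{eq:fbsde}
\begin{aligned}
dX_t&=B_t(\Theta_t,m_t)\,dt+\Sigma_t(\Theta_t,m_t)\,d\bW_t,\\
dY_t&=-F_t(\Theta_t,m_t)\,dt+Z_t\,d\bW_t,\qquad Y_T=G(X_T,\mu_T).
\end{aligned}
\end{equation}

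\subsection{The $N$-player game}

\begin{proposition}\label{prop:nash}
Let $\alpha=(\alpha^i)$ be an NE, viewed as a control in the $N$-player population. Then the process $\zeta$ of Lemma~\ref{lem:grad} satisfies $\|\zeta\|\le CN^{-1/2}(1+\|\alpha\|)$.
\end{proposition}

\begin{proof}
In this proof $X^j$ and $\xi$ are the states and the empirical flow of the NE. Fix controls $\beta=(\beta^i)$ and $\varepsilon>0$. Let player $i$ alone switch to $\alpha^i+\varepsilon\beta^i$, and let $\tilde X^j$ and $\tilde\xi$ be the new states and flow. We have
\[
\cW^2(\tilde\xi_t,\xi_t)\le\frac1N\Big(\sum_j|\tilde X^j_t-X^j_t|^2+\varepsilon^2|\beta^i_t|^2\Big).
\]
Gronwall's inequality, applied to the sum over $j$, gives $\sum_j\E\sup_t|\tilde X^j_t-X^j_t|^2\le C\varepsilon^2\|\beta^i\|^2$. Therefore
\[
\E\Big[\int_0^T\cW^2(\tilde\xi_t,\xi_t)\,dt+\cW^2(\tilde\mu_T,\mu_T)\Big]\le\frac{C\varepsilon^2\|\beta^i\|^2}N .
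\]
Let $\hat X^i$ be the state of player $i$ under the new control when the flow is held at $\xi$. By Gronwall's inequality again, $\E\sup_t|\hat X^i_t-\tilde X^i_t|^2$ obeys the same bound.

The states and the new control of player $i$, and both flows, have $L^2$ size at most $C\kappa_i$, where $\kappa_i=1+\|\alpha\|+\|\alpha^i\|+\varepsilon\|\beta^i\|$. The derivatives of $f$ and $g$ have linear growth. So the Nash property and the Cauchy--Schwarz inequality yield
\[
J^{\xi,i}(\alpha^i)=J(\alpha^i;\alpha^{-i})\le J(\alpha^i+\varepsilon\beta^i;\alpha^{-i})\le J^{\xi,i}(\alpha^i+\varepsilon\beta^i)+\frac{C\varepsilon}{\sqrt N}\,\kappa_i\|\beta^i\| .
\]
Average over $i$, divide by $\varepsilon$ and let $\varepsilon\to0$. By Lemma~\ref{lem:grad},
$\ip\zeta\beta\ge-CN^{-1/2}(1+\|\alpha\|)\|\beta\|$. Now take $\beta=-\zeta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

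Existence and uniqueness were proved in Proposition~\ref{prop:mfe}. Let $\bar w=(u^i,P^i)_i$, $\bar\Theta=(\Theta^i)_i$, $\bar X=(X^i)_i$ and $\bar\alpha=(\alpha^i)_i$ be the copies of the mean field solution, viewed as processes in the $N$-player population. For a function $\Phi_t(\theta,m)$, and for $G$, define the sampling errors
\[
\cE^{\Phi,i}_t=\Phi_t(\Theta^i_t,L^N(\bar\Theta_t))-\Phi_t(\Theta^i_t,m_t),\qquad
\cE^{G,i}=G(X^i_T,L^N(\bar X_T))-G(X^i_T,\mu_T).
\]
The following estimate is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:sampling}
We have $\|\cE^G\|\le CN^{-1/2}$. If $\Phi$ is regular with constant $K$, then $\|\cE^\Phi\|\le CKN^{-1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\Theta^i$ solves \eqref{eq:fbsde}, driven by $(W^i,W^0)$. By \eqref{eq:bsde}, in the $N$-player population,
\[
M(\bar w)=\big(I^*(\cE^F,\cE^G),\,-\cE^\Gamma\big),\qquad\text{so}\qquad\|M(\bar w)\|\le CN^{-1/2}.
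\]
Let $\alpha^N$ be an NE, and let $w^N$ and $\zeta$ be given by Lemma~\ref{lem:grad}. Put $\tilde\alpha=\Lambda(\bar\Theta,L^N(\bar X))$, so that $\|\tilde\alpha\|\le C$. We combine \eqref{eq:stab}, in which $\Delta X_0=0$, with \eqref{eq:residual}, the Lipschitz property of $\Lambda$, and Proposition~\ref{prop:nash}:
\[
\|w^N-\bar w\|+\|\alpha^N-\tilde\alpha\|\le C\big(\|\zeta\|+\|M(\bar w)\|\big)\le CN^{-1/2}\big(1+\|\alpha^N-\tilde\alpha\|\big).
\]
For $N\ge N_0$ the last term can be absorbed. Since $\tilde\alpha=\bar\alpha+\cE^\Lambda$, we arrive at
\begin{equation}\label{eq:final}
\|w^N-\bar w\|+\|\alpha^N-\bar\alpha-\cE^\Lambda\|\le CN^{-1/2}.
\end{equation}
Part (a) follows from \eqref{eq:doob}. If $\Lambda$ is regular, \eqref{eq:controls} follows from Proposition~\ref{prop:sampling}.

The other case of (c) follows from (b), and for (b) it suffices to show that $\|D\cE^\Lambda\|\le CN^{-1/2}$. Let
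\[
h_t(x,p,\mu)=\min_a\{f_t(x,a,\mu\otimes\delta_0)+p\cdot D_ta\}.
\]
The minimizer is $\Lambda_t(x,p,\mu)$. By the envelope formula, $\partial_ph=D\Lambda$ and $\partial_\mu h=\partial_\mu f(x,\Lambda,\mu\otimes\delta_0)$, and the latter is Lipschitz in $(p,\mu)$. So $h_t(x,p+e,\mu)-h_t(x,p,\mu)$ is regular for each unit vector $e\in V$. By \eqref{eq:affine},
\[
e\cdot D_t\Lambda_t(x,p,\mu)=h_t(x,p+e,\mu)-h_t(x,p,\mu)-\int_0^1e\cdot\big(\Gamma_t(x,p+re,m)-\Gamma_t(x,p,m)\big)\,dr .
\]
The integrand is regular, uniformly in $r$. Proposition~\ref{prop:sampling} and Minkowski's inequality give the required bound.

Finally, along a given sequence of NE, the errors for the finitely many $N<N_0$ are finite and can be included in the constant.
\end{proof}

\begin{remark}
By \eqref{eq:final}, a sequence of NE satisfies \eqref{eq:controls} if and only if $\|\cE^\Lambda\|^2=O(1/N)$. This condition involves only the mean field solution.
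\end{remark}

\section{A counterexample}\label{sec:example}

This section is not used in the proof of Theorem~\ref{thm:main}. Fix $\chi\in C_c^\infty((0,1)^n)$ with $\int\chi^2=1$, and a smooth $\psi:\R\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. Given an integer $q\ge2$ and $h>0$, let $N=q^n$ and let $\mu_0$ be uniform on $[0,qh]^n$. Cut this cube into $N$ cells of side $h$ with lower corners $v_j$. Set $\chi_j(v)=\chi((v-v_j)/h)$ and
\[
\Psi(\mu)=\frac1N\sum_{j=1}^N\psi\Big(N\int\chi_j^2\,d\mu\Big)\in[0,1].
\]
Then $\Psi(\mu)$ is at least the proportion of cells without mass. Hence
\begin{equation}\label{eq:empty}
\Psi(\mu_0)=0,\qquad\E\,\Psi\big(L^N(X^1_0,\dots,X^N_0)\big)\ge(1-1/N)^N\ge\tfrac14 .
\end{equation}
We have $\partial_\mu\Psi(\mu)(v)=\sum_j\psi'(N\int\chi_j^2\,d\mu)\,\nabla(\chi_j^2)(v)$, and the terms have disjoint supports. The map $\mu\mapsto(N\int\chi_j^2\,d\mu)^{1/2}$ is $(C\sqrt N/h)$-Lipschitz, and $r\mapsto\psi'(r^2)$ is Lipschitz. So, with $C$ depending only on $\chi$ and $\psi$,
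\begin{equation}\label{eq:Psi}
|\partial_\mu\Psi|\le C/h,\qquad\mathrm{Lip}_v(\partial_\mu\Psi)\le C/h^2,\qquad\mathrm{Lip}_\mu(\partial_\mu\Psi)\le C\sqrt N/h^2 .
\end{equation}

\begin{proposition}\label{prop:example}
For $n\ge5$ there is a game that satisfies all the hypotheses of \cite{BH}, has a unique NE for every $N$, and violates \eqref{eq:controls}.
\end{proposition}

\begin{proof}
Take $T=\ell=1$, $c=0$, $g=\frac12|x|^2$, and $\mu_0$ uniform on $[0,1]^n$. For $k\ge1$, let $\Psi_k$ be the function above with $q=2^k$, $h=2^{-k}$ and $N=N_k=2^{kn}$. Put $\delta_k^2=h^2/\sqrt{N_k}=N_k^{-1/2-2/n}$. Let $f_0=f_1$ and
\[
f_t(x,a,\mu)=\tfrac12|x|^2+a^2-\delta_k^2\sin(a/\delta_k)\,\Psi_k(\mu),\qquad\tfrac1{k+1}<t\le\tfrac1k .
\]
Then $H=f$ and $1\le\partial^2_{aa}f\le3$. By \eqref{eq:Psi}, $\partial_\mu f$ is bounded and Lipschitz in $(a,\mu,v)$, uniformly in $k$. Also $\Gamma=0$ and $F=G=x$. So our four assumptions hold, and so do the further ones listed in Remark~\ref{rem:hyp}.

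The states are constant in time, and each player minimizes $f$ pointwise. The minimizer solves $2\Lambda=\delta_k\cos(\Lambda/\delta_k)\Psi_k(\mu)$. Thus $|\Lambda|\le\delta_k/2$, and then $\Lambda\ge\delta_k\Psi_k(\mu)/4$. The MFE control is $\Lambda_t(\mu_0)=0$, and the NE is $\alpha^{N,i}_t=\Lambda_t(L^N(X^1_0,\dots,X^N_0))$. By \eqref{eq:empty},
\[
N_k\,\E\int_0^1|\alpha^{N_k,i}_t-\alpha^i_t|^2\,dt\ge\frac{N_k\delta_k^2}{256\,k(k+1)}=\frac{2^{k(n/2-2)}}{256\,k(k+1)}\longrightarrow\infty. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:sampling}
The sampling errors are estimated in \cite{BH} through a bound of the form
\[
\E|\Phi(L^N)-\Phi(\mu)|^2\le C(1+M_2^2(\mu))/N
\]
for i.i.d.\ samples from $\mu$, with a reference to \cite[Lemma~9]{JT}. For $n\ge3$, bounds on the derivatives of $\Phi$ do not imply this. Take $h=N$ and $\Phi=h\Psi$. The first two $L$-derivatives of $\Phi$ are bounded and Lipschitz in $\mu$, uniformly in $N$. At $\mu=\mu_0$ the left side is at least $h^2/16$ by \eqref{eq:empty}, whereas $M_2^2(\mu_0)\le nN^{2/n}h^2$. This is why the appendix works with $M_2^4$.
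\end{remark}

\appendix
\section{The sampling estimate}\label{app}

We first prove an inequality for i.i.d.\ samples. We then bound the moment that appears in it.

\begin{lemma}\label{lem:iid}
Let $\Phi(\theta,m)$ be real-valued and regular with constant $K$, and let $\theta^1,\dots,\theta^N$ be i.i.d.\ with law $m$. Then
\[
\big\|\Phi(\theta^1,L^N(\theta^1,\dots,\theta^N))-\Phi(\theta^1,m)\big\|\le4K\big(1+M_2^2(m)\big)N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $m^j=\frac1N\sum_{i\le j}\delta_{\theta^i}+(1-\frac jN)m$ and $\Delta_j=\Phi(\theta^1,m^j)-\Phi(\theta^1,m^{j-1})$. We must estimate $\sum_j\Delta_j$. Put $d_j^2=\int|\theta^j-v|^2\,m(dv)$, so that $\E d_j^2\le2M_2^2(m)$.

We pass from $m^{j-1}$ to $m^j$ by moving a portion $m/N$ of the mass to $\theta^j$ along straight lines. The intermediate measures $m^{j,r}$, $0\le r\le1$, satisfy $\cW(m^{j,r},m^{j-1})\le d_j/\sqrt N$. By the chain rule for the lifted function,
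\[
\Delta_j=\frac1N\int\!\!\int_0^1\partial_m\Phi(\theta^1,m^{j,r})\big(v+r(\theta^j-v)\big)\cdot(\theta^j-v)\,dr\,m(dv).
\]
In particular $|\Delta_j|\le Kd_j/N$. Replacing $m^{j,r}$ by $m^{j-1}$ changes the right side by at most $Kd_j^2N^{-3/2}$. For $j\ge2$, after this replacement the inner integral is antisymmetric in $(v,\theta^j)$, which are two independent samples from $m$. Hence
\[
\big|\E[\Delta_j\mid\theta^1,\dots,\theta^{j-1}]\big|\le2KM_2^2(m)N^{-3/2},\qquad j\ge2.
\]
The centered increments are orthogonal, so
\[
\Big\|\sum_j\Delta_j\Big\|\le\|\Delta_1\|+\Big(\sum_{j\ge2}\|\Delta_j\|^2\Big)^{1/2}+\frac{2KM_2^2(m)}{\sqrt N}\le\frac{K\big(2\sqrt2\,M_2(m)+2M_2^2(m)\big)}{\sqrt N}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moment}
Write $[U]=(\E^1|U|^2)^{1/2}$. The solution of \eqref{eq:fbsde} satisfies $[\Theta_s]\le C(1+[X_s])$ a.s.\ for a.e.\ $s$, and $\sup_{t\le T}\E\big([X_t]^4\big)\le C$.
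\end{lemma}

\begin{proof}
Fix $s<T$ and $\Omega'\in\cF^0_s$ with $\PP(\Omega')>0$, and let $\E'=\E[\,\cdot\mid\Omega']$. For each $t\in[s,T)$, consider the mean field population on $[t,T]$ conditioned on $\Omega'$. By \eqref{eq:bsde}, the solution restricts to a zero of $M$ there, with initial value $X_t$ and with $Y^*_t=Y_t$.

\emph{Step 1: the bound for $Y$.} Apply \eqref{eq:stab} on $[s,T]$ to this zero and to the pair $(X_s',w')=(0,0)$, for which $M$ and $Y^*_s$ are bounded by a constant. Young's inequality gives $\E'|Y_s|^2\le C(1+\E'|X_s|^2)$. As $\Omega'$ is arbitrary, $[Y_s]\le C(1+[X_s])$.

\emph{Step 2: the bound for $Z$.} Let $t=s+h<T$, and let $\varrho:\Omega\to\Omega$ reverse the sign of the increments of $\bW$ on $[s,t]$. This map preserves $\PP$ and the filtration, and it leaves the increments after $t$ unchanged. It acts separately on $W$ and $W^0$, so $\cL^1(U\circ\varrho)=\cL^1(U)\circ\varrho$. Hence $\Theta\circ\varrho$ also solves \eqref{eq:fbsde} on $[t,T]$, and \eqref{eq:stab} gives
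\begin{equation}\label{eq:reflect}
\E'|Y_t-Y_t\circ\varrho|^2\le C_2\,\E'\big[(X_t-X_t\circ\varrho)\cdot(Y_t-Y_t\circ\varrho)\big].
\end{equation}
Write $\Sigma_r=\Sigma_r(\Theta_r,m_r)$. By Lebesgue's differentiation theorem for $L^2$-valued functions, almost every $s$ satisfies $\int_s^{s+h}(\|\Sigma_r-\Sigma_s\|^2+\|Z_r-Z_s\|^2)\,dr=o(h)$. The drift integrals over $[s,t]$ are $o(\sqrt h)$ in $L^2$, and $\varrho$ fixes $\cF_s$-measurable variables. So for such $s$, up to errors $o(\sqrt h)$ in $L^2$,
\[
X_t-X_t\circ\varrho=2\Sigma_s(\bW_t-\bW_s),\qquad Y_t-Y_t\circ\varrho=2Z_s(\bW_t-\bW_s).
\]
Divide \eqref{eq:reflect} by $4h$ and let $h\to0$. As $\Omega'$ is arbitrary, we get $[Z_s]^2\le C_2\,\E^1[\Sigma_s\cdot Z_s]$.

On the other hand, Assumption~\ref{as:mono} with $\Theta'=0$ and the Lipschitz bounds on $F$ and $B$ give
\[
\E^1[\Sigma_s\cdot Z_s]\le C\big(1+[X_s]+[Y_s]\big)[\Theta_s].
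\]
Together with Step 1, this proves the first claim.

\emph{Step 3: the fourth moment.} Take two copies $\Theta^1,\Theta^2$. Put $S^i=1+|X^i|^2$, $Q^i=S^i+|u^i|^2$ and $v=1+[X]^2$. By It\^o's formula, the drift of $S^1S^2$ is at most $C(S^1Q^2+S^2Q^1)$. Conditional independence and the first claim give $\E^1[S^1S^2]=v^2$ and $\E^1[S^1Q^2+S^2Q^1]\le Cv^2$.

Let $\tau_k=\inf\{t:\int_0^tv_r^2\,dr\ge k\}$, which is an $\mathbb F^0$-stopping time. Localization and Fatou's lemma yield
\[
\E[v_t^2\mathbf 1_{t<\tau_k}]\le v_0^2+C\int_0^t\E[v_r^2\mathbf 1_{r<\tau_k}]\,dr .
\]
The integral is at most $k$, so Gronwall's inequality bounds the left side by $v_0^2e^{CT}$. Almost surely $\tau_k=\infty$ for large $k$, because $\E^1\sup_t|X_t|^2<\infty$ a.s. Hence $\E v_t^2\le v_0^2e^{CT}$, where $v_0=1+M_2^2(\mu_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
Apply Lemma~\ref{lem:iid} to each component of $\Phi_t$, conditionally on $W^0$. By symmetry and Lemma~\ref{lem:moment},
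\[
\|\cE^\Phi\|^2\le\frac{CK^2}N\,\E\int_0^T\big(1+[\Theta_t]^4\big)\,dt\le\frac{CK^2}N .
\]
In the same way, $\|\cE^G\|^2\le CN^{-1}\E(1+[X_T]^4)\le C/N$.
\end{proof}

\end{document}
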